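# Radford's $S^4$ theorem without projective objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schaumann and Schweigert proved that the Nakayama functor of a finite bimodule category is a bimodule functor twisted by double duals. We remove finiteness by replacing the Nakayama functor with a fully faithful functor to complexes of injectives. For an arbitrary tensor category we prove that if the first nonzero homology of the Nakayama complex of the unit has a simple quotient, then it is invertible and all other homology vanishes. The quadruple dual is then monoidally isomorphic to conjugation by an invertible object. The known theorems for finite and Frobenius tensor categories are exactly the case of homological degree zero. In particular, Radford's theorem holds whenever the underlying linear category consists of the finite-dimensional modules over an algebra that is finite over a noetherian central subalgebra.

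## 1. Introduction

As in [FSS], $k$ is an algebraically closed field. A *locally finite category* is an essentially small $k$-linear abelian category with finite-dimensional Hom spaces and objects of finite length. A *tensor category* is a locally finite rigid monoidal category with bilinear tensor product and $\operatorname{End}(\mathbf 1)=k$. Its tensor product is biexact and its unit is simple [EGNO, Ch. 4]. The dual $X^\vee$ comes with $\mathrm{ev}:X^\vee\otimes X\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to X\otimes X^\vee$, and ${}^\vee X$ is the other dual. A star denotes the dual vector space.

### Known results

Let $\mathcal M$ be a finite bimodule category over finite tensor categories. The bimodule Radford theorem [FSS, Thms. 4.4, 4.5] says that the Nakayama functor
$$N(m)=\int^{x\in\mathcal M}\operatorname{Hom}(m,x)^*\otimes x \tag{1}$$
has coherent isomorphisms $N(a\triangleright m\triangleleft b)\cong{}^{\vee\vee}a\triangleright N(m)\triangleleft b^{\vee\vee}$. For the regular bimodule this gives the theorem of Etingof, Nikshych and Ostrik [ENO]: there are an invertible object $D$ and an isomorphism of monoidal functors
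$$X^{\vee\vee\vee\vee}\cong D\otimes X\otimes D^{-1}. \tag{2}$$

The strongest extensions I know are the following.

* Fuchs, Galindo, Jaklitsch and Schweigert [FGJS] obtain Radford isomorphisms for finite exact module and bimodule categories in terms of relative Serre functors.
* Shibata and Shimizu [SS] define (1) for every locally finite category, with values in the ind-completion, and show that it can be zero. They prove (2) for *Frobenius* tensor categories, those with enough injective (equivalently, projective) objects.
* For Hopf algebras, Wu and Zhu [WZ], refining Brown and Zhang [BZ], prove Radford's formula in the AS-Gorenstein and AS-co-Gorenstein cases, under a finiteness or coreflexivity hypothesis. Their argument uses the Hopf algebra itself.

### New results

Let $\mathcal K(\mathcal M)$ be the homotopy category of complexes of injective objects of $\operatorname{Ind}\mathcal M$. Complexes are graded homologically.

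**Theorem A.** *Every locally finite category $\mathcal M$ has a canonical fully faithful functor $\mathbf N:\mathcal M\to\mathcal K(\mathcal M)$, with values in complexes in degrees $\ge0$. Put $N_i=H_i\circ\mathbf N$.*

1. *$N_0$ is the functor (1).*
2. *If $\mathcal M$ is a bimodule category over any two rigid monoidal categories, acting by linear functors, there are coherent natural isomorphisms*
$$\mathbf N(a\triangleright m\triangleleft b)\cong{}^{\vee\vee}a\triangleright\mathbf N(m)\triangleleft b^{\vee\vee}.$$
*Hence the same holds for every $N_i$.*
3. *Let $\mathcal C$ be any tensor category and $\Omega=\mathbf N(\mathbf 1)$. The functor $X\mapsto\Omega\otimes X$ is fully faithful, and there are natural isomorphisms*
$$r_X:X\otimes\Omega\to\Omega\otimes X^{\vee\vee\vee\vee},\qquad r_{X\otimes Y}=(r_X\otimes\mathrm{id})(\mathrm{id}\otimes r_Y).$$

Write $g_i=H_i(\Omega)\in\operatorname{Ind}\mathcal C$. The main result is a uniqueness theorem for these objects. It assumes nothing about global dimension or finiteness of Ext groups.

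**Theorem B.** *For a tensor category $\mathcal C$ and $d\ge0$, the following are equivalent.*

1. *For some $X\in\mathcal C$, $N_i(X)=0$ for $i<d$ and $N_d(X)$ has a simple quotient.*
2. *$g_i=0$ for $i\ne d$, and $g_d$ is an invertible object of $\mathcal C$.*
3. *$N_i=0$ for $i\neq d$, and $N_d$ is an autoequivalence of $\mathcal C$.*

*In this case the monoidal isomorphism (2) holds with $D=g_d^{-1}$.*

We then call $\mathcal C$ *Gorenstein of dimension $d$*. This depends only on the underlying linear category, and it can be tested on a single block.

For a large class of examples, let $R$ be a commutative noetherian $k$-algebra and $\mathfrak m$ an ideal with $R/\mathfrak m=k$. Let $A=\bigoplus_{s,t}e_sAe_t$ be an $R$-algebra with a possibly infinite family of orthogonal idempotents $e_s$. Assume that all $Ae_s$ and $e_sA$ are finitely generated over $R$. Modules $V$ are required to satisfy $V=\bigoplus e_sV$. Let $\mathcal M(A,\mathfrak m)$ be the category of finite-dimensional $A$-modules killed by a power of $\mathfrak m$. Finite categories are the case where $R=k$ and $A$ is unital.

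**Theorem C.** *Let $\mathcal C$ be a tensor category.*

1. *$\mathcal C$ is Gorenstein of dimension $0$ if and only if it is Frobenius.*
2. *If some nonzero direct summand of $\mathcal C$ is linearly equivalent to a category $\mathcal M(A,\mathfrak m)$, then $\mathcal C$ is Gorenstein. In particular, (2) holds if $\mathcal C$ is linearly equivalent to the category of finite-dimensional modules over an algebra that is finite over a noetherian central subalgebra.*
3. *If $D^b(\mathcal C)$ has a Serre functor, then $\mathcal C$ is Gorenstein.*

Section 6 extends the relative Serre functor formula [FSS, Thm. 4.26]. Section 7 gives Gorenstein categories that are not Frobenius and have no fibre functor, so that neither the Radford theorem of [SS] nor those of [WZ] apply. It also shows that (2) is false for general tensor categories. The theorem of [WZ] on AS-Gorenstein algebras concerns infinite-dimensional modules as well, and is not subsumed here.

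**Sources of the ideas.** Lemma 1 is a form of the Auslander–Reiten formula of Krause and Le [KL]. Proposition 2 adapts the argument for Serre functors in [BK] and extends [FSS, Thm. 3.18]. The functors $N_i$ are analogues of Tate's functors $D_i$ for profinite groups [Se]. Theorem B is modelled on Farrell's theorem on groups of type FP [Fa]. For module-finite weak Hopf algebras, the Gorenstein property and invertibility of the homological integral are due to Rogalski, Won and Zhang [RWZ1, RWZ2].

## 2. The Nakayama complex

We use these standard facts about a locally finite category $\mathcal M$ [Ga].

* $\operatorname{Ind}\mathcal M$ is a Grothendieck category, and each of its objects is the filtered union of its subobjects in $\mathcal M$.
* Through $Y\mapsto\operatorname{Hom}(-,Y)$, it is equivalent to the category of left exact linear functors from $\mathcal M^{op}$ to the category $\mathrm{Vec}$ of all vector spaces.
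* The injective objects correspond to the exact functors. In particular, filtered colimits of injectives are injective.

We extend functors to ind-completions by filtered colimits. This preserves exactness and adjunctions. We write $[Y,Z]$ for homotopy classes of chain maps. Objects are regarded as complexes in degree $0$, and the shift $[d]$ raises degrees by $d$.

A *resolution* of $m\in\mathcal M$ is a complex
$$0\to\operatorname{Hom}(m,-)\to h^0\to h^1\to\cdots$$
of linear functors $\mathcal M\to\mathrm{Vec}$ such that:

* (R1) each $h^i$ is exact;
* (R2) $\operatorname{Hom}(m,-)$ is the kernel of $h^0\to h^1$;
* (R3) the complex is exact on every injective object of $\operatorname{Ind}\mathcal M$.

Resolutions exist. Take an injective resolution of $\operatorname{Hom}(m,-)$ in $\operatorname{Ind}(\mathcal M^{op})$, the category of left exact functors $\mathcal M\to\mathrm{Vec}$. Then (R1) and (R2) hold.

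For (R3), let $I$ be injective and $i\geq1$. A cocycle in $h^i(I)$ comes from a cocycle $\xi\in h^i(y)$ with $y\subset I$ of finite length. In $\operatorname{Ind}(\mathcal M^{op})$, $\xi$ is a morphism from $y$ to the image of $h^{i-1}$. It lifts to $h^{i-1}$ after precomposition with an epimorphism of $\mathcal M^{op}$. So $\xi$ becomes a coboundary under some monomorphism $y\to y'$ of $\mathcal M$. Since $y\to I$ extends to $y'$, (R3) follows.

For exact $h$, the functor $y\mapsto h(y)^*$ is represented by an injective object $\nu h$. Passing to colimits gives $\operatorname{Hom}(Y,\nu h)=h(Y)^*$ for all $Y\in\operatorname{Ind}\mathcal M$. Define
$$\mathbf Nm=(\cdots\to\nu h^1\to\nu h^0),$$
with $\nu h^i$ in degree $i$.

**Lemma 1.** *There is a functional $t_m:[m,\mathbf Nm]\to k$ such that the map*
$$[Y,\mathbf Nm]\to[m,Y]^*,\qquad v\mapsto\big(f\mapsto t_m(vf)\big),$$
*is bijective whenever $Y$ is a complex of injectives or an object of $\operatorname{Ind}\mathcal M$.*

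*Proof.* For any complex $Y$, the Hom complex from $Y$ to $\mathbf Nm$ is the dual of the direct sum total complex $\operatorname{Tot}h^\bullet(Y)$. The augmentation $\operatorname{Hom}(m,Y)\to\operatorname{Tot}h^\bullet(Y)$ therefore gives a map $[Y,\mathbf Nm]\to[m,Y]^*$, natural in $Y$. By the Yoneda lemma it has the stated form.

If $Y$ is an object, the map is bijective by (R2).

If $Y$ is a complex of injectives, put $h^{-1}=\operatorname{Hom}(m,-)$. By (R3), the double complex $(h^i(Y_j))_{i\ge-1}$ is exact in the $i$-direction. A cycle of its total complex has finitely many nonzero components. The one with the largest $i$ is a cycle in the $i$-direction. Subtracting a boundary removes it and changes only components with smaller $i$. This process terminates, so the augmentation is a quasi-isomorphism. ∎

Thus $\mathbf Nm$ represents $Y\mapsto[m,Y]^*$ on $\mathcal K(\mathcal M)$. It is therefore independent of the resolution and functorial in $m$. For $u:m\to m'$, the morphism $\mathbf Nu$ is characterised by
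$$t_{m'}(\mathbf Nu\circ f)=t_m(f\circ u)\qquad\text{for } f\in[m',\mathbf Nm].\tag{3}$$

By (R1)–(R3), $H^i(h^\bullet(-))$ is an effaceable $\delta$-functor on $\operatorname{Ind}\mathcal M$ extending $\operatorname{Hom}(m,-)$. So for objects $Y$ we also have
$$H_i\operatorname{Hom}(Y,\mathbf Nm)\cong\operatorname{Ext}^i(m,Y)^*.\tag{4}$$

**Proposition 2.** *Let $F\dashv G\dashv F^\sharp$ be exact linear functors between locally finite categories, with $F,F^\sharp:\mathcal M\to\mathcal M'$. There is a natural isomorphism $\varphi_F:F^\sharp\mathbf N\to\mathbf NF$ with the following properties.*

1. *For composite adjunctions, $\varphi_{F_2F_1}=(\varphi_{F_2}F_1)\circ(F_2^\sharp\varphi_{F_1})$. Also $\varphi_{\mathrm{id}}=\mathrm{id}$.*
2. *If $\sigma:F_1\to F_2$ has double mate $\sigma^\sharp:F_1^\sharp\to F_2^\sharp$, then $\mathbf N\sigma\circ\varphi_{F_1}=\varphi_{F_2}\circ\sigma^\sharp\mathbf N$.*

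*Proof.* Both $G$ and $F^\sharp$ have exact left adjoints, so they preserve injectives. For $Y\in\mathcal K(\mathcal M')$, Lemma 1 gives
$$[Y,F^\sharp\mathbf Nm]\cong[GY,\mathbf Nm]\cong[m,GY]^*\cong[Fm,Y]^*\cong[Y,\mathbf NFm].$$
This defines $\varphi_F$ by the Yoneda lemma. In the first assertion, both sides induce
$$[Y,F_2^\sharp F_1^\sharp\mathbf Nm]\cong[G_1G_2Y,\mathbf Nm]\cong[m,G_1G_2Y]^*\cong[F_2F_1m,Y]^*.$$
The second holds because mates are by definition compatible with the adjunction isomorphisms, and Lemma 1 is natural in both variables. ∎

## 3. Proof of Theorem A

The two cases of Lemma 1 give
$$[\mathbf Nm,\mathbf Nm']\cong[m',\mathbf Nm]^*\cong\operatorname{Hom}(m,m')^{**}.$$
By (3), $\mathbf Nu$ corresponds to evaluation at $u$. Hom spaces in $\mathcal M$ are finite-dimensional, so $\mathbf N$ is fully faithful.

**Part 1.** Every $Z\in\operatorname{Ind}\mathcal M$ equals $\int^x\operatorname{Hom}(x,Z)\otimes x$, and coends commute with cokernels. Hence
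$$H_0(\mathbf Nm)\cong\int^x[x,\mathbf Nm]\otimes x\cong\int^x\operatorname{Hom}(m,x)^*\otimes x .$$

**Part 2.** There are adjunctions
$$(a\triangleright-\triangleleft b)\ \dashv\ ({}^\vee a\triangleright-\triangleleft b^\vee)\ \dashv\ ({}^{\vee\vee}a\triangleright-\triangleleft b^{\vee\vee}).$$
Each of these functors has adjoints on both sides, so it is exact. Proposition 2 gives the required isomorphisms.

The action is a monoidal functor $\mathcal A\times\mathcal B^{rev}\to\operatorname{End}(\mathcal M)$, where $\mathcal A,\mathcal B$ are the acting categories, and monoidal functors preserve duals. So the double mate of a morphism in $\mathcal A$ or $\mathcal B$ is its double dual. Likewise, the double mates of the associativity and unit constraints are the constraints of the twisted action. Naturality in $a,b$ and the bimodule functor axioms now follow from the two properties in Proposition 2.

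**Part 3.** For the regular bimodule we have isomorphisms
$$\lambda_{X,Y}:\mathbf N(X\otimes Y)\to{}^{\vee\vee}X\otimes\mathbf NY,\qquad \rho_{X,Y}:\mathbf N(X\otimes Y)\to\mathbf NX\otimes Y^{\vee\vee}.$$
In particular
$$\mathbf NX\cong\Omega\otimes X^{\vee\vee},\qquad N_i(X)\cong g_i\otimes X^{\vee\vee},\tag{5}$$
so $\Omega\otimes-$ is fully faithful. Put
$$c_X=\rho_{\mathbf 1,X}\lambda_{X,\mathbf 1}^{-1}:{}^{\vee\vee}X\otimes\Omega\to\Omega\otimes X^{\vee\vee}.$$
Compatibility of the left and right structures says that
$$\rho_{X,Y}\lambda_{X,Y}^{-1}=(\lambda_{X,\mathbf 1}^{-1}\otimes\mathrm{id})(\mathrm{id}\otimes\rho_{\mathbf 1,Y}).$$
Together with the two module functor axioms, this gives
$$c_{X\otimes Y}=(\rho_{\mathbf 1,X}\otimes\mathrm{id})\,\rho_{X,Y}\lambda_{X,Y}^{-1}\,(\mathrm{id}\otimes\lambda_{Y,\mathbf 1}^{-1})=(c_X\otimes\mathrm{id})(\mathrm{id}\otimes c_Y).$$
Take $r_X=c_{X^{\vee\vee}}$. ∎

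## 4. Proof of Theorem B

The tensor product of $\operatorname{Ind}\mathcal C$ is biexact. We use three consequences.

* (T1) If $Y,Z\ne0$, then $Y\otimes Z\ne0$. Indeed, for $0\neq z\subset Z$ of finite length, coevaluation embeds $Y$ in $Y\otimes z\otimes z^\vee$.
* (T2) If $I$ is injective, so are $I\otimes Y$ and $Y\otimes I$. For $Y\in\mathcal C$ this follows by adjunction, and in general by filtered colimits.
* (T3) For complexes in degrees $\ge0$, the Künneth map $\bigoplus_{p+q=n}H_p(Y)\otimes H_q(Z)\to H_n(Y\otimes Z)$ is an isomorphism.

The plan is to describe one morphism $\Omega\otimes X\otimes\Omega\to\Omega[d]$ in two ways, by cancelling either copy of $\Omega$.

**Lemma 3.** *For $Y\in\operatorname{Ind}\mathcal C$, the map $\operatorname{Hom}(Y,\mathbf 1)\to[\Omega\otimes Y,\Omega]$, $\alpha\mapsto\mathrm{id}\otimes\alpha$, is bijective.*

*Proof.* For a complex $Y$ in degrees $\geq 0$, let $T(Y)$ be the complex of vector spaces $\operatorname{Hom}(\mathbf 1,\Omega\otimes Y)$. By (T2) and Lemma 1,
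$$[\Omega\otimes Y,\Omega[d]]\cong (H_dT(Y))^*,\tag{6}$$
naturally in $Y$. For $y\in\mathcal C$, Lemma 1 also gives
$$H_0T(y)\cong[{}^\vee y,\Omega]\cong\operatorname{Hom}(\mathbf 1,{}^\vee y)^*\cong\operatorname{Hom}(y,\mathbf 1)^*.$$
The functor $T$ commutes with filtered colimits. So for an object $Y$, with $y$ running over its finite length subobjects,
$$[\Omega\otimes Y,\Omega]\cong\big(\varinjlim\operatorname{Hom}(y,\mathbf 1)^*\big)^*\cong\varprojlim\operatorname{Hom}(y,\mathbf 1)=\operatorname{Hom}(Y,\mathbf 1).$$
The composite of $\alpha\mapsto\mathrm{id}\otimes\alpha$ with this isomorphism is a natural endomorphism of $\operatorname{Hom}(-,\mathbf 1)$, hence a scalar. Taking $Y=\mathbf 1$ shows that the scalar is nonzero, because $[\Omega,\Omega]\cong k$ forces $\mathrm{id}_\Omega\ne0$. ∎

**Lemma 4.** *Let $Y$ be a complex in degrees $\ge0$ with $H_q(Y)=0$ for $q<d$. There is a bijection between morphisms $\phi\in[\Omega\otimes Y,\Omega[d]]$ and morphisms $\alpha:H_d(Y)\to\mathbf 1$ with the following property. On the Künneth summand $g_p\otimes H_q(Y)$, the map $H(\phi)$ is $\pm\,\mathrm{id}\otimes\alpha$ if $q=d$, and is zero if $q\neq d$.*

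*The same holds for $Y\otimes\Omega$, with $\alpha\otimes\mathrm{id}$ in place of $\mathrm{id}\otimes\alpha$.*

*Proof.* Each functor $\operatorname{Hom}(\mathbf 1,\Omega_p\otimes-)$ is exact, by (T2) and the fact that short exact sequences of injectives split. So there is a first quadrant spectral sequence
$$E^2_{pq}=H_pT(H_qY)\Rightarrow H_{p+q}T(Y).$$
It gives a natural isomorphism $H_dT(Y)\cong H_0T(H_dY)$.

Let $Y'=(\cdots\to Y_{d+1}\to\ker\partial_d\to0)$ be the truncation. The inclusion $Y'\to Y$ is a quasi-isomorphism, and the projection $\pi:Y'\to H_d(Y)[d]$ is an isomorphism on $H_d$. By (6) they induce bijections
$$[\Omega\otimes Y,\Omega[d]]\xrightarrow{\ \sim\ }[\Omega\otimes Y',\Omega[d]]\xleftarrow{\ \sim\ }[\Omega\otimes H_d(Y)[d],\Omega[d]].$$
The last space is $\operatorname{Hom}(H_dY,\mathbf 1)$ by Lemma 3.

Identify $\Omega[d]$ with $\Omega\otimes\mathbf 1[d]$, which introduces at most signs. If $\phi$ corresponds to $\alpha$, its restriction to $\Omega\otimes Y'$ is $\mathrm{id}\otimes(\alpha[d]\circ\pi)$. The description of $H(\phi)$ follows from (T3).

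For the last assertion, reverse the tensor product. This does not change $\Omega$, which depends only on the linear category and the object $\mathbf 1$. ∎

*Proof of Theorem B.* The implication 2 ⇒ 3 follows from (5), and 3 ⇒ 1 is clear.

Assume 1. Then $X\neq0$, so $g_i=0$ for $i<d$ by (5) and (T1). A nonzero map from $g_d\otimes X^{\vee\vee}$ to a simple object gives, by adjunction, a nonzero map from $g_d$ to an object of $\mathcal C$. So there is an epimorphism $p:g_d\to L$ with $0\ne L\in\mathcal C$. Put
$$\alpha=\mathrm{ev}_L\circ(\mathrm{id}\otimes p):L^\vee\otimes g_d\to\mathbf 1 .$$
This is an epimorphism.

Lemma 4 with $Y=L^\vee\otimes\Omega$ associates to $\alpha$ a morphism
$$\phi:\Omega\otimes L^\vee\otimes\Omega\to\Omega[d].$$
The second half of Lemma 4, with $Y=\Omega\otimes L^\vee$, associates to this same $\phi$ a morphism $\beta:g_d\otimes L^\vee\to\mathbf 1$. We compare the two descriptions of $H(\phi)$ on the summand $g_i\otimes L^\vee\otimes g_d$.

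*Vanishing.* By the first description the map is $\pm\,\mathrm{id}\otimes\alpha$, an epimorphism onto $g_i$. By the second it is zero if $i\ne d$. Hence $g_i=0$ for $i\ne d$.

*Finite length.* Put $g=g_d$. After absorbing a sign into $\beta$, the case $i=d$ gives
$$\mathrm{id}_g\otimes\alpha=\beta\otimes\mathrm{id}_g:\ g\otimes L^\vee\otimes g\to g.\tag{7}$$
Thus $\beta\neq 0$, and $\beta$ is an epimorphism because $\mathbf 1$ is simple. Let $K=\ker p$. The left side of (7) vanishes on $g\otimes L^\vee\otimes K$, while the right side maps this subobject onto $K$. So $K=0$, and we may identify $g$ with $L\in\mathcal C$.

*Invertibility.* Now (7) reads $\mathrm{id}_g\otimes\mathrm{ev}=\beta\otimes\mathrm{id}_g$. Tensor it on the right with $g^\vee$ and precompose with $\mathrm{id}_{g\otimes g^\vee}\otimes\mathrm{coev}$. A zigzag identity gives
$$\mathrm{id}_{g\otimes g^\vee}=\mathrm{coev}\circ\beta .$$
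So the monomorphism $\mathrm{coev}$ is an isomorphism. By the other zigzag identity, $\mathrm{id}_g\otimes\mathrm{ev}$ is an isomorphism. By (T1), so is $\mathrm{ev}$. This proves 2.

Finally, $H_d(r_X):X\otimes g\to g\otimes X^{\vee\vee\vee\vee}$ is a natural isomorphism satisfying the multiplicativity identity of Theorem A. Since $g$ is invertible, this is precisely a monoidal isomorphism $g^{-1}\otimes X\otimes g\cong X^{\vee\vee\vee\vee}$. ∎

## 5. Proof of Theorem C

**Part 1.** Let $\mathcal C$ be Frobenius. Its projective objects $P$ are injective [EGNO, Prop. 6.1.3], and they are both projective and injective in $\operatorname{Ind}\mathcal C$. Hence
$$\operatorname{Hom}(P,g_0)=[P,\Omega]=\operatorname{Hom}(\mathbf 1,P)^*.$$
For indecomposable $P$, this is $k$ if $P$ is the injective hull of $\mathbf 1$, and zero otherwise. So $g_0$ is simple, and Theorem B applies with $d=0$.

Conversely, let $g_0$ be invertible. The injective object $I=\Omega_0\otimes g_0^{-1}$ maps onto $\mathbf 1$. Choose $y\subset I$ of finite length mapping onto $\mathbf 1$. The composite
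$$\mathbf 1\to y\otimes y^\vee\subset I\otimes y^\vee\to y^\vee$$
is the transpose of $y\to\mathbf 1$, so it is a monomorphism. The injective object $I\otimes y^\vee$ contains an injective hull $E$ of this copy of $\mathbf 1$. Since $\mathbf 1$ is essential in $E$, the object $E$ embeds in $y^\vee$, so $E\in\mathcal C$. Every $X\in\mathcal C$ then embeds in the injective object $E\otimes X$.

**Part 2** rests on the following computation.

**Lemma 5.** *In $\mathcal M=\mathcal M(A,\mathfrak m)$ we have $N_i(m)\cong\operatorname{Ext}^i_A(m,A)^*$, and this space is finite-dimensional. If $\mathcal M\ne0$, it is nonzero for some $i$ and $m$.*

*Proof.* The category $\operatorname{Ind}\mathcal M$ consists of the $A$-modules in which each element is killed by a power of $\mathfrak m$.

We first check that an injective object $I$ of $\operatorname{Ind}\mathcal M$ is an injective $A$-module. Let $U\subset Ae_s$ be a submodule and $f:U\to I$ a map. Since $U$ is finitely generated over $R$, $f$ kills some $\mathfrak m^nU$. By the Artin–Rees lemma it kills $U\cap\mathfrak m^{n'}Ae_s$ for some $n'$. So $f$ factors through a submodule of $Ae_s/\mathfrak m^{n'}Ae_s\in\mathcal M$, and therefore extends to $Ae_s$. Baer's criterion applies. The same argument shows that $E=\varinjlim(R/\mathfrak m^n)^*$ is an injective $R$-module.

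Let $P_\bullet\to m$ be a resolution by finitely generated projective $A$-modules. By the preceding paragraph, $h^\bullet=\operatorname{Hom}_A(P_\bullet,-)$ satisfies (R1)–(R3). The right module $P_i^t=\operatorname{Hom}_A(P_i,A)$ is finitely generated over $R$, so $\operatorname{Hom}_R(P_i^t,E)\in\operatorname{Ind}\mathcal M$. For $x\in\mathcal M$,
$$\operatorname{Hom}_A(x,\operatorname{Hom}_R(P_i^t,E))\cong\operatorname{Hom}_R(P_i^t\otimes_Ax,E)\cong\operatorname{Hom}_A(P_i,x)^*.$$
Thus $\mathbf Nm=\operatorname{Hom}_R(P_\bullet^t,E)$, and $N_i(m)=\operatorname{Hom}_R(\operatorname{Ext}^i_A(m,A),E)$. The Ext module is finitely generated over $R$ and killed by a power of $\mathfrak m$. This proves the first assertion.

If $\mathcal M\ne0$, choose $s$ with $Ae_s\ne\mathfrak mAe_s$. Let $K$ be the Koszul complex on $Ae_s$ of a finite generating set of $\mathfrak m$. It is a bounded complex of finite sums of copies of $Ae_s$. Its homology lies in $\mathcal M$, and $H_0(K)\ne0$. If $\operatorname{RHom}_A(m,A)=0$ for all $m\in\mathcal M$, then $\operatorname{RHom}_A(K,Ae_s)=0$. This gives $\operatorname{RHom}_A(K,K)=0$, a contradiction. ∎

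Suppose $\mathcal M(A,\mathfrak m)$ is a nonzero direct summand of $\mathcal C$. Its inclusion and projection are adjoint on both sides. By Proposition 2, the functors $N_i$ of $\mathcal C$ restrict to those of the summand. Lemma 5 gives an object $X$ whose first nonzero $N_i(X)$ exists and has finite length. So condition 1 of Theorem B holds.

For the last sentence of Part 2, the category of all finite-dimensional $A$-modules is the direct sum of the categories $\mathcal M(A,\mathfrak m)$.

**Part 3.** Let $W\in D^b(\mathcal C)$ be the image of $\mathbf 1$ under the Serre functor. It is nonzero and represents $\operatorname{Hom}_{D^b}(\mathbf 1,-)^*$, through a functional $\tau$ on $\operatorname{Hom}_{D^b}(\mathbf 1,W)$.

Morphisms in $D^b(\mathcal C)$ can be computed by injective resolutions in $\operatorname{Ind}\mathcal C$ [KS, §15.3]. Let $J$ be such a resolution of $W$. By Lemma 1, $\tau$ corresponds to a morphism $f:J\to\Omega$.

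Let $y\in\mathcal C$ have injective resolution $J_y$. For every $n$, the map $[J_y[n],J]\to[J_y[n],\Omega]$ is bijective, since the two traces identify both sides with $[\mathbf 1,J_y[n]]^*$. We may replace $J_y$ by $y$ on both sides. For $\Omega$, this is because $\operatorname{Tot}h^\bullet(y)\to\operatorname{Tot}h^\bullet(J_y)$ is a quasi-isomorphism by (R1).

Hence $\operatorname{Hom}(y,\operatorname{cone}f)$ is acyclic for all $y\in\mathcal C$, so $f$ is a quasi-isomorphism. The objects $g_i=H_i(W)$ have finite length and are not all zero. Theorem B applies. ∎

## 6. Relative Serre functors

Let $\mathcal M$ be a locally finite left module category over a tensor category $\mathcal C$, with bilinear biexact action. Assume that its internal Homs $\underline{\operatorname{Hom}}(m,n)$ lie in $\mathcal C$. Following [FSS, Def. 4.22], a (right) *relative Serre functor* is an endofunctor $S$ of $\mathcal M$ with natural isomorphisms $\underline{\operatorname{Hom}}(m,n)^\vee\cong\underline{\operatorname{Hom}}(n,Sm)$. For a right module category, apply the definition to the reversed tensor category.

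**Theorem D.** *If $\mathcal M$ has a relative Serre functor $S$, then $\mathbf N(m)\cong\Omega\triangleright S(m)$, naturally in $m$.*

*Suppose also that $\mathcal M\ne0$ is a $(\mathcal C,\mathcal C')$-bimodule category whose right action has a relative Serre functor $S'$. If $\mathcal C$ is Gorenstein of dimension $d$, then so is $\mathcal C'$. On $\mathcal M$ we then have $N_i=0$ for $i\neq d$, and the twisted bimodule functor $N_d:\mathcal M\to\mathcal M$ satisfies*
$$D_{\mathcal C}^{-1}\triangleright S(m)\ \cong\ N_d(m)\ \cong\ S'(m)\triangleleft D_{\mathcal C'}^{-1}.$$

*Proof.* There are isomorphisms, natural in all variables,
$$\operatorname{Hom}(\underline{\operatorname{Hom}}(m,n),X)\cong\operatorname{Hom}(X^\vee,\underline{\operatorname{Hom}}(n,Sm))\cong\operatorname{Hom}(X^\vee\triangleright n,Sm)\cong\operatorname{Hom}(n,X\triangleright Sm).$$
So $(-\triangleright m)\dashv\underline{\operatorname{Hom}}(m,-)\dashv(-\triangleright Sm)$ is an adjoint triple of exact functors. Proposition 2, evaluated at $\mathbf 1$, gives the first claim. Its second property gives naturality in $m$.

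In the bimodule case we obtain
$$g_i^{\mathcal C}\triangleright Sm\cong N_i(m)\cong S'm\triangleleft g_i^{\mathcal C'}.$$
Take $m\ne0$. Then $Sm\ne0$, since $\underline{\operatorname{Hom}}(m,m)\ne0$, and likewise $S'm\neq0$. As in (T1), the exact functors $-\triangleright Sm$ and $S'm\triangleleft-$ kill no nonzero object. Hence $g_i^{\mathcal C'}=0$ for $i\ne d$, and $g_d^{\mathcal C'}$ is nonzero of finite length. Apply Theorem B. ∎

## 7. Examples

### Gorenstein categories without projectives or a fibre functor

Let $\mathcal F$ be a fusion category and $z$ an invertible object of its Drinfeld centre. The tensor algebra on $z$, with $z$ primitive, is a Hopf algebra in the ind-completion of the centre. Its nilpotent modules in $\mathcal F$ form a tensor category $\mathcal C\supset\mathcal F$. The objects are pairs consisting of $X\in\mathcal F$ and a nilpotent map $z\otimes X\to X$.

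As a linear category, $\mathcal C$ consists of the nilpotent representations of a quiver. The vertices are the simple objects $L$ of $\mathcal F$, with one arrow $L\to z\otimes L$ for each $L$. Choose $n\geq1$ with $z^{\otimes n}\cong\mathbf 1$ in $\mathcal F$. The sum $t$ of all paths of length $n$ is central in the path algebra $A$, and $A$ is free of finite rank over $k[t]$.

Thus $\mathcal C\simeq\mathcal M(A,(t))$ is Gorenstein. Since $A$ is hereditary and has no $t$-torsion, Lemma 5 gives $d=1$. So $\mathcal C$ is not Frobenius. If $\mathcal F$ has an object of non-integral Frobenius–Perron dimension, as an Ising category does, then $\mathcal C$ has no fibre functor.

Every dimension $d$ occurs. Take the nilpotent modules over $k[t_1,\dots,t_d]$ with the $t_i$ primitive, and apply Lemma 5.

### Formula (2) fails in general

Let $q\in k$ be a root of unity of order $\ell\ge3$. Let $H$ be the Hopf algebra generated by a grouplike element $\gamma$ and elements $x_0,x_1,y_0,y_1$, with
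$$\gamma^\ell=1,\qquad\gamma x_j=x_j\gamma,\qquad\gamma y_j=qy_j\gamma,$$
$$\Delta x_j=x_j\otimes1+\gamma^j\otimes x_j,\qquad\Delta y_j=y_j\otimes1+\gamma^j\otimes y_j .$$
Let $\mathcal C$ be the tensor category of finite-dimensional modules on which the Hopf ideal $(x_0,x_1,y_0,y_1)$ acts nilpotently. Its simple objects are the characters $\chi$ of $\langle\gamma\rangle$. Since $H$ is the path algebra of a finite quiver, $\mathcal C$ is hereditary and has finite-dimensional Ext groups.

The fourth power of the antipode multiplies $y_1$ by $q^{-2}$ and fixes the other generators. Passing from $X$ to $\chi\otimes X\otimes\chi^{-1}$ multiplies the actions of both $x_1$ and $y_1$ by $\lambda=\chi(\gamma)$, and leaves the others unchanged.

Define two families of modules with basis $e,f$, in which all unlisted actions of the $x_j,y_j$ are zero:

* $U(t)$: $\gamma=\mathrm{id}$, $x_0e=f$, $x_1e=tf$;
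* $V(t)$: $\gamma e=e$, $\gamma f=qf$, $y_0e=f$, $y_1e=tf$.

These modules are indecomposable and pairwise non-isomorphic. For $X=U(1)\oplus V(1)$,
$$X^{\vee\vee\vee\vee}\cong U(1)\oplus V(q^{-2}),\qquad\chi\otimes X\otimes\chi^{-1}\cong U(\lambda)\oplus V(\lambda).$$
Since $q^2\ne1$, these are not isomorphic for any $\chi$. So (2) fails even on objects. The complex $\Omega$ in Theorem A therefore cannot in general be replaced by an invertible object.

### Comodules over a Hopf algebra

**Corollary.** *Let $H$ be a Hopf algebra with bijective antipode, and suppose all Ext groups between finite-dimensional comodules are finite-dimensional. Suppose the comodule Ext group $\operatorname{Ext}^i(H,k)$ vanishes for $i<d$, and is nonzero and finite-dimensional for $i=d$. Then it is one-dimensional for $i=d$ and vanishes for all $i\ne d$, and (2) holds for finite-dimensional comodules.*

*Proof.* Use the functor $T$ from Lemma 3. By the fundamental theorem of Hopf modules, $T(H)=(\Omega\otimes H)^{\mathrm{co}H}\cong\Omega$ as complexes of vector spaces. By (4), $H_iT(y)\cong\operatorname{Ext}^i(y,k)^*$ for finite-dimensional $y$. Letting $y$ run over the finite-dimensional subcomodules of $H$ gives
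$$g_i^*\cong\varprojlim\operatorname{Ext}^i(y,k)\cong\operatorname{Ext}^i(H,k).$$
For the last step, take a minimal injective resolution $J^\bullet$ of $k$. The spaces $\operatorname{Hom}(y,J^i)$ are finite-dimensional, and inverse limits of such spaces are exact. Now apply Theorem B. ∎

By Tannaka duality, (2) is here Radford's formula for $S^4$ in terms of a grouplike element and a character. For these Hopf algebras, the corollary removes from the co-Gorenstein theorem of [WZ] the assumptions of coreflexivity, finite projective dimension, one-dimensionality and vanishing above degree $d$.
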